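\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Dispersion Law of Skyrmion Pairs from the Energy--Momentum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

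\begin{abstract}
In a planar isotropic ferromagnet, a skyrmion and an antiskyrmion can bind and travel together. Cooper predicted in 1998 that the binding energy of the pair decays like $1/(p^2\log p)$, where $p$ is the momentum divided by the square root of the magnon number. We prove this prediction from a scale-invariant variational principle for the Schr\"odinger map equation, in which the positions, radii, and phases of the two cores are all free. The least energy of a degree-zero map satisfies
\[
\cE(p)=8\pi-\frac{32\pi^2}{p^2\left(\log p+\log\log p+\frac12-\gamma-\frac12\log\pi+o(1)\right)}\quad\text{as } p\to\infty,
\]
where $\gamma$ is Euler's constant. In fact, we determine the binding energy to all orders in $1/\log p$.

Every map of nearly least energy consists of two Belavin--Polyakov bubbles with nearly equal radii and phases. Every smooth solution starting from such a map keeps this form throughout its lifespan and travels at an explicit speed. No symmetry is assumed. For the minimizers, we obtain formulas for the speed and the precession frequency that parallel the Kelvin--Hicks formula for vortex rings.
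\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cooper's dispersion law}
The energy of a widely separated skyrmion--antiskyrmion pair in a planar isotropic ferromagnet is expected to obey the dispersion law
\begin{equation}\label{eq:Cooper}
8\pi-\cE(p)\sim\frac{\mathrm{const.}}{p^2\log p}\quad\text{as } p=\frac{P}{\sqrt N}\to\infty,
\end{equation}
where $P$ is the momentum, $N$ is the magnon number, and $8\pi$ is the energy of two free skyrmions. This law was proposed by Cooper \cite{Co}, who computed a branch of traveling waves that deforms from a spin-wave droplet into such a pair as $p$ increases. He stated \eqref{eq:Cooper} without a derivation or a value for the constant, and finite-size effects prevented his computation from detecting the logarithm.

The difficulty is that the model contains no length. A Belavin--Polyakov skyrmion \cite{BP} has energy $4\pi$ whatever its radius, and its $1/|x|$ tail has infinite magnon number. The classical pair configurations \cite{Fo} therefore have $p=0$. Both the core radii and the distance at which the tails are cut off are unknowns of the problem.

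Abe and Woo \cite{AW} recently treated a similar situation for thin vortex rings. They showed that a scale-invariant ratio of three conserved quantities selects the ring radius, the core size, and the core profile, and that its expansion to constant order yields the Kelvin--Hicks formula. We apply this idea to the ferromagnet.

\begin{question}\label{q:1}
Does \eqref{eq:Cooper} hold, and with which constant? Do the conserved quantities alone determine the shape and the motion of the pair?
\end{question}

\subsection{Energy--momentum principle}
The magnetization $m:I\times\R^2\to\Sp$ evolves by the Landau--Lifshitz, or Schr\"odinger map, equation
\begin{equation}\label{eq:SM}
\partial_tm=m\times\Delta m.
\end{equation}
We call a solution \emph{smooth} if $m-e_3\in C(I;H^j(\R^2))$ for every $j$; see \cite{Mc} for the local theory. Let $\cX$ be the set of maps $m:\R^2\to\Sp$ with $m-e_3\in H^1(\R^2;\R^3)$. The energy, magnon number, and topological density are
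\[
E[m]=\frac12\int|\nabla m|^2dx,\qquad N[m]=\int(1-m_3)\,dx=\frac12\int|m-e_3|^2dx,\qquad q[m]=m\cdot(\partial_1m\times\partial_2m).
\]
We have $|q|\le\frac12|\nabla m|^2$, and the degree $\frac1{4\pi}\int q\,dx$ is an integer for every $m\in\cX$ \cite{BC}. On the set $\cX_0$ of maps of degree zero, we define the momentum by
\begin{equation}\label{eq:P}
P[m]=\int_\R A_m(s)\,ds,\qquad A_m(s)=\int_{\{x_2>s\}}q[m]\,dx.
\end{equation}
This integral converges by Lemma \ref{l:area}. If $x_2q\in L^1$, it equals $\int x_2q\,dx$, the momentum of Papanicolaou and Tomaras \cite{PT}, which is the magnetic counterpart of the fluid impulse.

The dilation $m(x/b)$ preserves $E$ and multiplies $P$ by $b$ and $N$ by $b^2$. Hence $E$ and $P/\sqrt N$ are scale invariant, and we consider the variational problem
\begin{equation}\label{eq:var}
\cE(p)=\inf\left\{E[m]:m\in\cX_0,\ P[m]\ge p\sqrt{N[m]}>0\right\}=\inf_{m\in\cA_p}E[m],
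\end{equation}
where
\[
\cA_p=\{m\in\cX_0:P[m]=4\pi,\ N[m]\le\nu_p\},\qquad\nu_p=\frac{16\pi^2}{p^2}.
\]
The normalization $P=4\pi$ will place the two cores at unit distance.

\subsection{Main results}
Our results are expressed through the modified Bessel functions $K_j$ and Euler's constant $\gamma$. For small $k>0$, set
\begin{equation}\label{eq:param}
\begin{aligned}
\lambda&=\frac2k\exp\Big(-\gamma-\frac12-K_2(k)\Big),&\qquad\nu&=4\pi\lambda^2\big(2K_2(k)+kK_1(k)\big),\\
\delta&=k^2(\nu-4\pi\lambda^2),&W&=\frac{k^2\nu}{2\pi}.
\end{aligned}
\end{equation}
For large $p$ there is a unique small $k=k_p$ with $\nu=\nu_p$, by Lemma \ref{l:param}. We denote the corresponding values by $\lambda_p$, $\delta_p$, and $W_p$. They will be the core radius, the binding energy, and the speed, while $1/k_p$ will be the screening length of the tails.

\subsubsection{Dispersion law}
\begin{theorem}[Binding energy]\label{t:1}
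As $p\to\infty$,
\begin{equation}\label{eq:main1}
\cE(p)=8\pi-\delta_p+o(p^{-7/3}).
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
8\pi-\cE(p)=\frac{32\pi^2}{p^2\left(\log p+\log\log p+\frac12-\gamma-\frac12\log\pi+o(1)\right)}.
\end{equation}
\end{theorem}

The relative error in \eqref{eq:main1} is a negative power of $p$. Thus \eqref{eq:param} contains every term of the expansion of the binding energy in powers of $1/\log p$.

\subsubsection{Shape and motion of the pair}
We identify $x$ with $z=x_1+ix_2$ and use the inverse stereographic projection $\Sigma(w)=(2\Re w,2\Im w,1-|w|^2)/(1+|w|^2)$. For $a_\pm\in\C$ and $\mu_\pm\in\C\setminus\{0\}$, the maps
\begin{equation}\label{eq:BP}
\phi_+=\Sigma\Big(\frac{\mu_+}{z-a_+}\Big),\qquad\phi_-=\Sigma\Big(\frac{\mu_-}{\overline{z-a_-}}\Big)
\end{equation}
are a skyrmion and an antiskyrmion with centers $a_\pm$, radii $|\mu_\pm|$, and phases $\arg\mu_\pm$.

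\begin{theorem}[Bound pairs]\label{t:2}
Let $p$ be sufficiently large, and let $m_0\in\cA_p$ satisfy
\begin{equation}\label{eq:near}
E[m_0]\le8\pi-\delta_p+\nu_p^{7/6}.
\end{equation}

\noindent(i) (Core structure). There exist $a_\pm$ and $\mu_\pm$ such that $\|\nabla(m_0-\phi_+-\phi_-)\|_{L^2}\le\nu_p^{1/3}$ and
\begin{equation}\label{eq:lock}
|a_+-a_--i|+\frac{|\mu_+-\mu_-|}{\lambda_p}+\Big|\frac{|\mu_+|}{\lambda_p}-1\Big|\le\nu_p^{1/13}.
\end{equation}

\noindent(ii) (Motion). Let $m$ be a smooth solution of \eqref{eq:SM} on an interval $I\ni0$ with $m(0)=m_0$. Then (i) holds for every $m(t)$, with centers satisfying
\begin{equation}\label{eq:motion}
|a_\pm(t)-a_\pm(0)-W_pt|\le C\nu_p^{1/13}(1+W_p|t|),\qquad t\in I,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

By Theorem \ref{t:1} and scaling, Theorem \ref{t:2} applies to a nonempty open subset of $\cX_0$.

\subsubsection{Speed and frequency formulas}
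Let $R_\vartheta$ denote the rotation about $e_3$ through the angle $\vartheta$.

\begin{theorem}[Ground states]\label{t:3}
For sufficiently large $p$, the infimum over $\cA_p$ is attained. Every minimizer $u$ satisfies $N[u]=\nu_p$ and generates a global smooth solution
\begin{equation}\label{eq:wave}
m(t,x)=R_{\Omega t}\,u(x_1-ct,x_2),\qquad c=W_p\big(1+O(\nu_p^{1/13})\big),\quad\Omega=k_p^2\big(1+O(\nu_p^{1/13})\big).
\end{equation}
In terms of the separation $D=|a_+-a_-|$ and the core radius $\ell=|\mu_+|$, as $p\to\infty$,
\begin{equation}\label{eq:KH}
c=\frac{8\ell^2}{D^3}(1+o(1)),\qquad\Omega=\frac2{D^2}\Big(\log\frac D\ell+\frac12\log\log\frac{D^2}{\ell^2}-\gamma+o(1)\Big)^{-1}.
\end{equation}
\end{theorem}

The formulas \eqref{eq:KH} are invariant under dilations. Attainment and smoothness follow from standard arguments, which we include in order to identify $c$ and $\Omega$.

\begin{remark}[Transverse momentum]
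Cooper prescribes both components of the momentum. The trial maps in \S\ref{s:3} are even in $x_2$, so their transverse momentum vanishes. Adding this constraint to \eqref{eq:var} therefore leaves Theorem \ref{t:1} unchanged.
\end{remark}

\begin{remark}[Lifespan]
The estimates in Theorem \ref{t:2}(ii) do not depend on the length of $I$. We do not prove that all these solutions are global, nor that the minimizer is unique up to symmetries.
\end{remark}

\subsection{Comparison with previous work}
Solutions of \eqref{eq:SM} with small energy are global \cite{BIKT1}, and $1$-equivariant solutions with energy below $4\pi$ scatter \cite{BIKT2}. Wei \cite{We} and Chung and Han \cite{CH} recently constructed nonscattering degree-zero solutions with energy below $4\pi$, which disproved the scattering part of the threshold conjecture in \cite{Ta}. The solitary waves of \cite{CH} have energies just above a value determined by the ground state of the cubic Schr\"odinger equation, which is where Cooper's branch begins. We study the opposite end of the branch, where the energy tends to $8\pi$. There we know only of the numerical results \cite{Co,PZ}.

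Solutions of \eqref{eq:SM} with concentrated harmonic bubbles have been constructed under equivariance; see \cite{MRR,Yi}. In that class all bubbles have the same center, so the motion \eqref{eq:motion} cannot occur. With an easy-plane anisotropy, traveling vortex pairs were constructed by Lin and Wei \cite{LW}, and planar traveling waves of every subsonic speed by Juneman, Li, and Wei \cite{JLW}. The anisotropy fixes the core size in that problem, whereas here it is selected by minimization.

Bernand-Mantel, Muratov, and Simon \cite{BMS} and Gustafson and Wang \cite{GW} described a single static skyrmion, stabilized by additional energy terms, as a Belavin--Polyakov core with a Bessel tail. We use the same type of tail, as well as the rigidity theorem of \cite{BMS}. The interaction of oppositely oriented bubbles also appears in Topping's work on almost harmonic maps \cite{To}. Table \ref{tab} shows how our argument corresponds to that of \cite{AW}.

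\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
&Vortex rings \cite{AW}&Skyrmion pairs\\\hline
Conserved quantities&Energy, impulse, Casimir&Energy, momentum, magnon number\\\hline
Concentration limit&Casimir exponent $\to1$&$P/\sqrt N\to\infty$\\\hline
Core profile&Log-HLS optimizer&Belavin--Polyakov map\\\hline
Source of the logarithm&Self-induction&Magnon number of the tails\\\hline
Resulting law&Kelvin--Hicks formula&Formulas \eqref{eq:main2} and \eqref{eq:KH}\\\hline
\end{tabular}
\medskip
\caption{Two applications of a scale-invariant variational principle.}\label{tab}
\end{table}

\subsection{Ideas of the proof}
\subsubsection{Dispersion law}
As in \cite{AW}, we match the energy of an explicit trial function with a bound valid for all competitors. Modulo $4\pi$, the function $A_m(s)$ is the area enclosed by the loop $m(\cdot,s)$, and this area is small on most lines when $N$ is small. The momentum must therefore be carried by two concentrated charges $\pm4\pi$ at vertical distance nearly one.

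We then remove a small disk around each charge, as in the theory of renormalized energies \cite{BBH}. Inside the disks, the energy is bounded below by the topological charge. Outside, $E+\kappa^2N$ is bounded below by a quadratic form, which is nearly minimized by two dipoles screened at distance $1/\kappa$. This gives an explicit lower bound for every $\kappa\in(0,1]$.

No fixed $\kappa$ gives the sharp result, since the bound is concave in the square of the core radius. We instead choose $\kappa$ \emph{proportional to the core radius of the competitor}. The resulting function of one variable has a strict extremum at the values \eqref{eq:param}.

\subsubsection{Motion}
The lower bound contains a positive remainder, which controls the field between the cores with a power gain. A local conservation law for $q$ expresses the velocity of a core in terms of this field alone. Conservation of $E$, $N$, and $P$ makes the control uniform in time, in the spirit of the work of Guo, Jeong, and Zhao on vortex rings \cite{GJZ}.

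\subsection{Organization of the paper}
\begin{itemize}
\item In \S\ref{s:2}, we establish the momentum estimates and compute the energy of two screened dipoles.
\item In \S\ref{s:3}, we construct the trial maps.
\item In \S\ref{s:4}, we show that every competitor with energy at most $8\pi$ has two cores.
\item In \S\ref{s:5}, we prove the lower bound, Theorem \ref{t:1}, and Theorem \ref{t:2}(i).
\item In \S\ref{s:6}, we compute the velocity of the cores and prove Theorem \ref{t:2}(ii).
\item In \S\ref{s:7}, we prove Theorem \ref{t:3}.
\end{itemize}

\section{Variational framework and dipole estimates}\label{s:2}

From now on $p$ is large, and we omit it from $k_p,\lambda_p,\nu_p,\delta_p,W_p$. We set
\[
L=\log(1/\nu),\qquad r_0=\nu^{1/5}.
\]
Constants $C$ are absolute, and $O_*(X)$ denotes a quantity bounded by $CL^CX$. We write $\Pi y=y/|y|$, $Z=m_1+im_2$, $\partial=\frac12(\partial_1-i\partial_2)$, and $\bar\partial=\frac12(\partial_1+i\partial_2)$. The symbols $E[m;U]$ and $N[m;U]$ denote integrals over $U$.

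\subsection{Momentum estimates}
\begin{lemma}[Area estimate]\label{l:area}
For $m,m'\in\cX$ and almost every $s$,
\begin{equation}\label{eq:area}
\dist\big(A_m(s)-A_{m'}(s),4\pi\Z\big)\le C\int_\R|m-m'|\big(|\partial_1m|+|\partial_1m'|\big)(x_1,s)\,dx_1.
\end{equation}
If $m\in\cX_0$, then $A_m\in L^1(\R)$ and
\begin{equation}\label{eq:area2}
\int_\R\dist(A_m,4\pi\Z)\,ds\le C\sqrt{E[m]N[m]}.
\end{equation}
If in addition $\|q[m]-q[m']\|_{L^1}\le2\pi$, then $m'\in\cX_0$ and
\begin{equation}\label{eq:Pdiff}
|P[m]-P[m']|\le C\int_{\R^2}|m-m'|\big(|\partial_1m|+|\partial_1m'|\big)dx.
\end{equation}
\end{lemma}

\begin{proof}
For almost every $s$, both traces on $\{x_2=s\}$ belong to $e_3+H^1(\R)$. Let $\Gamma:\R\times[0,1]\to\Sp$ be a homotopy from the trace of $m'$ to that of $m$, with $\Gamma-e_3\in H^1$. Attach $m|_{\{x_2>s\}}$ above this strip and the mirror image of $m'|_{\{x_2>s\}}$ below it. The resulting map belongs to $\cX$ and has an integer degree. Hence
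\begin{equation}\label{eq:glue}
A_m(s)-A_{m'}(s)-\int_0^1\!\!\int_\R\Gamma\cdot(\partial_t\Gamma\times\partial_1\Gamma)\,dx_1dt\in4\pi\Z.
\end{equation}
Let $h$ be the trace of $m-m'$. If $\sup|h|\le1$, the choice $\Gamma=\Pi(m'+th)$ gives \eqref{eq:area}. Otherwise $\int|h||\partial_1h|\,dx_1\ge\sup|h|^2>1$, and \eqref{eq:area} holds with any $C\ge2\pi$.

Taking $m'=e_3$ gives \eqref{eq:area2}. For $m\in\cX_0$, the function $A_m$ is continuous and tends to zero at $\pm\infty$. Thus $|A_m|=\dist(A_m,4\pi\Z)$ outside a bounded interval, and $A_m\in L^1$. Under the last hypothesis, the degrees agree and $|A_m-A_{m'}|\le2\pi$. Integrating \eqref{eq:area} then gives \eqref{eq:Pdiff}.
\end{proof}

\begin{lemma}[Momentum of two charges]\label{l:two}
Let $m\in\cX_0$ satisfy $E[m]\le9\pi$ and $N[m]\le2\nu$. Suppose that
\begin{equation}\label{eq:step}
\big|A_m(s)-4\pi\big(\mathbf 1_{\{s<\Im a_+\}}-\mathbf 1_{\{s<\Im a_-\}}\big)\big|\le1\quad\text{whenever } \min_\pm|s-\Im a_\pm|>r_0.
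\end{equation}
Then $P[m]=4\pi\Im(a_+-a_-)+O(r_0)$.
\end{lemma}

\begin{proof}
On the two exceptional intervals we use $|A_m|\le9\pi$. Elsewhere, the left-hand side of \eqref{eq:step} equals $\dist(A_m,4\pi\Z)$, whose integral is $O(\sqrt\nu)$ by \eqref{eq:area2}.
\end{proof}

We also need Stokes' formula on a disk $B$. If $m\in\cX$ has an $H^1$ trace on $\partial B$ with $m_3>0$, then
\begin{equation}\label{eq:Stokes}
\int_Bq\,dx-\oint_{\partial B}\frac{\Im(\bar Z\,dZ)}{1+m_3}\in4\pi\Z.
\end{equation}
Indeed, $m|_B$ extends to a map in $\cX$ whose values outside $B$ lie in the upper hemisphere. There the area form is the differential of the one-form in \eqref{eq:Stokes}.

\begin{lemma}[Conservation laws]\label{l:cons}
Let $m(t)$ be a smooth solution of degree zero, or let $m(t)=\Pi(u+t\xi)$ with $u\in\cX_0$, $\xi\in C_c^\infty(\R^2;\R^3)$, and $|t|$ small. Then
\begin{equation}\label{eq:dP}
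\frac d{dt}P[m]=\int m\cdot(\partial_tm\times\partial_1m)\,dx.
\end{equation}
Smooth solutions of degree zero conserve $E$, $N$, and $P$. For real $\chi\in C_c^\infty(\R^2)$, they satisfy
\begin{equation}\label{eq:virial}
\frac d{dt}\int\chi q\,dx=8\Im\int\big(\partial Z\,\partial\bar Z+(\partial m_3)^2\big)\bar\partial^2\chi\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:glue} with the path itself as the homotopy. The integer depends continuously on the endpoint of the path, so it vanishes. Integration in $s$ gives \eqref{eq:dP}.

For a solution, $\partial_tm\cdot\Delta m=0$ and $\partial_tm_3=\nabla\cdot(m_1\nabla m_2-m_2\nabla m_1)$, so $E$ and $N$ are conserved. Moreover, $m\cdot(\partial_tm\times\partial_jm)=-\Delta m\cdot\partial_jm$ has integral zero, so $P$ is conserved. Finally,
\begin{align*}
\partial_tq&=\partial_1\big(m\cdot(\partial_tm\times\partial_2m)\big)-\partial_2\big(m\cdot(\partial_tm\times\partial_1m)\big)\\
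&=\partial_1\partial_2\big(|\partial_1m|^2-|\partial_2m|^2\big)+(\partial_2^2-\partial_1^2)(\partial_1m\cdot\partial_2m),
\end{align*}
which is \eqref{eq:virial} in real notation.
\end{proof}

\subsection{The selected parameters}
We use the identities $(t^jK_j)'=-t^jK_{j-1}$ and $K_{j+1}=K_{j-1}+2jK_j/t$, and the following expansions \cite[Chapter 10]{DLMF}. Up to errors $O(t^2|\log t|)$ as $t\to0$,
\begin{equation}\label{eq:Bessel}
K_0(t)=\log\frac{2e^{-\gamma}}t,\qquad tK_1(t)=1,\qquad K_2(t)=\frac2{t^2}-\frac12.
\end{equation}

\begin{lemma}\label{l:param}
For small $k$, the function $\nu$ in \eqref{eq:param} increases from $0$, and $d\log\delta/d\log\nu\to1$ as $k\to0$. With $\Lambda=2/k^2$, we have
\begin{equation}\label{eq:Lambda}
\Lambda=\log p+\log\log p-\gamma-\tfrac12\log\pi+o(1),\qquad\delta=\frac{2\nu}{\Lambda+\frac12+o(1)},\qquad\nu=8\pi\lambda^2(\Lambda+o(1)).
\end{equation}
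In particular, $\lambda^2$, $\delta$, and $W$ are comparable to $\nu/L$.
\end{lemma}

\begin{proof}
We have $(\log\lambda)'=-1/k+K_1+2K_2/k\sim4k^{-3}$. The other factors of $\nu$ and $\delta$ have logarithmic derivatives $O(1/k)$. This proves the first sentence.

By \eqref{eq:Bessel}, $2K_2+kK_1=2\Lambda+o(1)$ and $\lambda^2\sim2\Lambda e^{-2\gamma-2\Lambda}$. Hence $p^2=16\pi^2/\nu\sim\pi\Lambda^{-2}e^{2\gamma+2\Lambda}$ and $\delta=k^2\nu\big(1-(2\Lambda+o(1))^{-1}\big)$, which give \eqref{eq:Lambda}.
\end{proof}

\subsection{Screened dipoles}
For $0<\kappa\le1$, define
\[
F(z)=F_\kappa(z)=-2\partial K_0(\kappa|z|)=\kappa K_1(\kappa|z|)\frac{\bar z}{|z|}.
\]
Away from the origin, $\Delta F=\kappa^2F$ and
\begin{equation}\label{eq:dF}
\bar\partial F=-\frac{\kappa^2}2K_0(\kappa|z|),\qquad\partial F=-\frac{\kappa^2}2K_2(\kappa|z|)\frac{\bar z^2}{|z|^2},\qquad\partial^2F=\frac{\kappa^3}4K_3(\kappa|z|)\frac{\bar z^3}{|z|^3}.
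\end{equation}
Since $F_\kappa(z)=\kappa F_1(\kappa z)$, we have, uniformly in $\kappa$,
\begin{equation}\label{eq:Fbound}
|\nabla^jF|\le C_j|z|^{-1-j},\qquad\|F-1/z\|_{L^\infty}+\|\nabla(F-1/z)\|_{L^2}\le C.
\end{equation}

Let $0<|\mu_\pm|\le C\sqrt\nu$ and $a_+-a_-=De^{i\beta}$ with $D\ge1/2$. We set $B_r^\pm=B_r(a_\pm)$ and $G_r=\R^2\setminus(\overline{B_r^+}\cup\overline{B_r^-})$. Near either center we write $\zeta=z-a_\pm=|\zeta|e^{i\vartheta}$. The dipole field and its reduced energy are
\begin{align}
S&=2\mu_+F(z-a_+)+2\mu_-\overline{F(z-a_-)},\label{eq:S}\\
\Phi_\kappa&=4\pi\kappa^2\sum_\pm|\mu_\pm|^2\log\frac{2e^{-\gamma}}{\kappa|\mu_\pm|}+8\pi\kappa^2K_2(\kappa D)\Re\big(\bar\mu_+\mu_-e^{2i\beta}\big).\label{eq:Phi}
\end{align}
For $r\in[r_0,2r_0]$ and $f\in H^1(G_r;\C)$ with $H^1$ traces, set
\[
\cQ(f)=\frac12\int_{G_r}\big(|\nabla f|^2+\kappa^2|f|^2\big)dx+\frac12\sum_\pm\pm\oint_{\partial B_r^\pm}\Im(\bar f\,\partial_\vartheta f)\,d\vartheta,
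\]
and let $\cQ(\cdot,\cdot)$ be the associated real symmetric bilinear form.

\begin{lemma}[Dipole energy]\label{l:Q}
Uniformly in the above parameters,
\begin{align}
\cQ(S)+4\pi\kappa^2\sum_\pm|\mu_\pm|^2\log\frac r{|\mu_\pm|}&=\Phi_\kappa+O_*(\nu^{6/5}),\label{eq:Q1}\\
|\cQ(S,f)|&\le O_*(r_0\sqrt\nu)\sum_\pm\oint_{\partial B_r^\pm}|f|\,d\vartheta,\label{eq:Q2}\\
\cQ(f)&\ge\frac12\int_{G_{1/10}}|\nabla f|^2dx-Cr_0^2\int_{G_r}|\nabla f|^2dx.\label{eq:Q3}
\end{align}
\end{lemma}

\begin{proof}
We have $\Delta S=\kappa^2S$ in $G_r$, $r\partial_r+i\partial_\vartheta=2\bar\zeta\bar\partial$, and $r\partial_r-i\partial_\vartheta=2\zeta\partial$. Green's formula gives
\begin{equation}\label{eq:Green}
\cQ(S,f)=-\Re\oint_{\partial B_r^+}\bar f\,\bar\zeta\,\bar\partial S\,d\vartheta-\Re\oint_{\partial B_r^-}\bar f\,\zeta\,\partial S\,d\vartheta.
\end{equation}
By \eqref{eq:dF} and \eqref{eq:Fbound}, up to errors $O(r\sqrt\nu)$,
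\begin{align*}
\zeta S&=2\mu_+,&\bar\partial S&=-\kappa^2\mu_+K_0(\kappa r)-\kappa^2\mu_-K_2(\kappa D)e^{2i\beta}&&\text{on }\partial B_r^+,\\
\bar\zeta S&=2\mu_-,&\partial S&=-\kappa^2\mu_-K_0(\kappa r)-\kappa^2\mu_+K_2(\kappa D)e^{-2i\beta}&&\text{on }\partial B_r^-.
\end{align*}
Both derivatives are $O_*(\sqrt\nu)$, which proves \eqref{eq:Q2}. Taking $f=S$ in \eqref{eq:Green}, we find
\[
\cQ(S)=4\pi\kappa^2K_0(\kappa r)\sum_\pm|\mu_\pm|^2+8\pi\kappa^2K_2(\kappa D)\Re\big(\bar\mu_+\mu_-e^{2i\beta}\big)+O_*(r\nu).
\]
Then \eqref{eq:Q1} follows from \eqref{eq:Bessel}.

Let $f_j$ be the Fourier coefficients of $f$ on one of the circles. Minimizing each mode on the annulus $r<|\zeta|<1/10$, with free values on the outer circle, gives
\[
\int_{\{r<|\zeta|<1/10\}}|\nabla f|^2dx\ge2\pi\sum_j|j||f_j|^2\tanh\Big(|j|\log\frac1{10r}\Big)\ge(1-Cr^2)\Big|\oint\Im(\bar f\,\partial_\vartheta f)\,d\vartheta\Big|.
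\]
The two annuli are disjoint, and \eqref{eq:Q3} follows.
\end{proof}

We will also use the magnon number of a core,
\begin{equation}\label{eq:Ncore}
N[\phi_\pm;B_r^\pm]=2\pi|\mu_\pm|^2\log\Big(1+\frac{r^2}{|\mu_\pm|^2}\Big)=4\pi|\mu_\pm|^2\log\frac r{|\mu_\pm|}+O(\nu^{8/5}).
\end{equation}
This quantity is $O_*(\nu)$. Since $N[m;U]=\frac12\|m-e_3\|_{L^2(U)}^2$, it follows that
\begin{equation}\label{eq:Ncore2}
\|m-\phi_\pm\|_{L^2(B_r^\pm)}=O_*(r_0\sqrt\nu)\quad\Longrightarrow\quad N[m;B_r^\pm]=4\pi|\mu_\pm|^2\log\frac r{|\mu_\pm|}+O_*(\nu^{6/5}).
\end{equation}

\section{Sharp upper bound}\label{s:3}

\begin{proposition}\label{p:upper}
We have $\cE(p)\le8\pi-\delta+O_*(\nu^{6/5})$.
\end{proposition}

\begin{proof}
Take $\kappa=k$, $\mu_\pm=\lambda$, $a_\pm=\pm i/2$, and $r=r_0$. Set $w=S/2$ and $m=\Sigma(w)$. The function $w$ and its gradient decay exponentially, and $1/w$ is Lipschitz near $a_\pm$. Thus $m\in\cX$. Since $\overline{F(z)}=F(\bar z)$, the map $m$ is even in $x_2$ and has degree zero. In terms of $w$,
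\[
\frac12|\nabla m|^2=\frac{4(|\partial w|^2+|\bar\partial w|^2)}{(1+|w|^2)^2},\qquad q=\frac{4(|\partial w|^2-|\bar\partial w|^2)}{(1+|w|^2)^2},\qquad1-m_3=\frac{2|w|^2}{1+|w|^2}.
\]

\noindent(i) \emph{Energy.} By \eqref{eq:dF}, $\int_{B_r^+}|\bar\partial w|^2=O_*(r^2\nu)$, where the derivative is taken away from the pole. Stokes' formula on the punctured disk gives
\[
\int_{B_r^+}q\,dx=4\pi+\oint_{\partial B_r^+}\frac{2\Im(\bar w\,dw)}{1+|w|^2}=4\pi+\frac12\oint_{\partial B_r^+}\Im(\bar S\,\partial_\vartheta S)\,d\vartheta+O(\nu^2/r^4).
\]
Hence $E[m;B_r^+]$ is given by the same expression, up to $O_*(\nu^{6/5})$. The other disk is symmetric. On $G_r$ we use $|\nabla m|\le|\nabla S|$ and $1-m_3\le|S|^2/2$. Finally, $|m-\phi_\pm|\le C\lambda$ on $B_r^\pm$ by \eqref{eq:Fbound}, so \eqref{eq:Ncore2} applies. By \eqref{eq:Q1} and the definition of $\lambda$,
\begin{equation}\label{eq:trialE}
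E[m]+k^2N[m]\le8\pi+\Phi_k+O_*(\nu^{6/5})=8\pi+4\pi k^2\lambda^2+O_*(\nu^{6/5}).
\end{equation}

\noindent(ii) \emph{Magnon number.} We have
\[
\int_{\{|z|>r\}}|F|^2dx=2\pi\int_{kr}^\infty tK_1^2\,dt=\pi t^2(K_0K_2-K_1^2)\Big|_{t=kr}=2\pi\log\frac{2e^{-\gamma}}{kr}-\pi+O_*(r^2).
\]
The function $K=K_0(k|\cdot|)$ has Fourier transform $2\pi/(|\xi|^2+k^2)$, so $K*K=-2\pi\,\partial K/\partial(k^2)$. Therefore
\[
\int_{\R^2}F(z-a_+)F(z-a_-)\,dx=-4\partial^2(K*K)(i)=-2\pi\frac{d}{d(k^2)}\big(k^2K_2(k)\big)=\pi kK_1(k).
\]
The disks contribute $O(r)$ to this integral, and $\int_{G_r}|w|^4=O(\nu^2/r^2)$. Adding \eqref{eq:Ncore2}, we obtain
\begin{equation}\label{eq:trialN}
N[m]=8\pi\lambda^2\Big(\log\frac{2e^{-\gamma}}{k\lambda}-\frac12+\frac k2K_1(k)\Big)+O_*(\nu^{6/5})=\nu+O_*(\nu^{6/5}).
\end{equation}
Together with \eqref{eq:trialE}, this gives $E[m]\le8\pi-\delta+O_*(\nu^{6/5})$.

\noindent(iii) \emph{Momentum.} We have $E[m;G_r]=o(1)$ and $\int_{B_r^\pm}q=\pm4\pi+o(1)$. Thus \eqref{eq:step} holds and $P[m]=4\pi+O(r_0)$. By \eqref{eq:trialN},
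\[
\frac{P[m]^2}{N[m]}=\frac{16\pi^2}{\nu}\big(1+O_*(\nu^{1/5})\big).
\]
We now perform the construction with $\nu'=\nu(1-\nu^{1/5}L^{C'})$ in place of $\nu$, where $C'$ is a large constant. The resulting map is admissible in \eqref{eq:var}. By Lemma \ref{l:param}, this replacement changes $\delta$ by $O_*(\nu^{6/5})$.
\end{proof}

\section{Structure of low-energy maps}\label{s:4}

We use the following rigidity theorem of Bernand-Mantel, Muratov, and Simon \cite{BMS}. For every $m\in\cX$ of degree one, there exist $\mathcal R\in SO(3)$, $\ell>0$, and $a\in\C$ such that
\begin{equation}\label{eq:BMS}
\int\Big|\nabla\Big(m-\mathcal R\,\Sigma\Big(\frac\ell{z-a}\Big)\Big)\Big|^2dx\le C\big(E[m]-4\pi\big).
\end{equation}
Reflection of the plane gives the corresponding statement for degree $-1$.

\subsection{Separation of the charges}
\begin{lemma}\label{l:split}
Let $m\in\cA_p$ and $E[m]\le8\pi$. There exist $s_0\in\R$ and $m^0\in\cX$ with $\|m^0-e_3\|_{H^1}^2\le C\nu$ such that the following hold. We have $A_m\ge2\pi$ on $[s_0-\frac18,s_0+\frac18]$. The maps
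\[
m^\pm=m\ \text{ on }\{\pm(x_2-s_0)>0\},\qquad m^\pm=m^0\ \text{ elsewhere}
\]
belong to $\cX$, have degrees $\pm1$, and satisfy $E[m^\pm]\le4\pi+C\nu$ and $N[m^\pm]\le C\nu$.
\end{lemma}

\begin{proof}
The function $A=A_m$ vanishes at $\pm\infty$ and has total variation at most $8\pi$. Hence $|A|\le4\pi$. Where $A\le3\pi$, we have $A\le3\dist(A,4\pi\Z)$. Since $\int A=4\pi$, the estimate \eqref{eq:area2} gives $|\{A>3\pi\}|\ge1-C\sqrt\nu$. If $s$ lies between two points of this set, the total variation is at least $12\pi-2A(s)$, so $A(s)\ge2\pi$. After a translation, we thus have $2\pi\le A\le4\pi$ on $[-\frac14,\frac14]$. On this interval, $4\pi-A=\dist(A,4\pi\Z)$.

Each of the half-planes $\{x_2>s\}$ and $\{x_2<s\}$ carries energy at least $A(s)$. Set
\[
y(t)=E[m;\{|x_2|<t\}],\qquad n(t)=\sum_\pm\int_\R|m-e_3|^2(x_1,\pm t)\,dx_1.
\]
By \eqref{eq:area} with $m'=e_3$,
\[
y(t)\le8\pi-A(t)-A(-t)\le C\sqrt{n(t)y'(t)}\quad\text{for a.e. } t\in(0,\tfrac14).
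\]
If $y(1/8)>0$, then $\int_0^\infty n\le2\nu$ and the Cauchy--Schwarz inequality give
\[
\frac1{y(1/8)}\ge\int_{1/8}^{1/4}\frac{y'}{y^2}\,dt\ge\frac1C\int_{1/8}^{1/4}\frac{dt}{n(t)}\ge\frac1{C\nu}.
\]
Thus $y(1/8)\le C\nu$ in all cases.

We can therefore choose $|s_0|<1/8$ such that $f=m(\cdot,s_0)-e_3$ satisfies $\|f\|_{H^1(\R)}^2\le C\nu$ and $4\pi-A(s_0)\le C\nu$. Set $m^0=\Pi\big(e_3+(1-|x_2-s_0|)_+f(x_1)\big)$. Then $\int q[m^\pm]=\pm4\pi+O(\nu)$, which determines the degrees. Moreover, $E[m^\pm]\le8\pi-A(s_0)+C\nu\le4\pi+C\nu$, and the bound on $N[m^\pm]$ is immediate.
\end{proof}

\subsection{The two cores}
\begin{proposition}\label{p:cores}
Let $m\in\cA_p$ and $E[m]\le8\pi$. There exist $a_\pm\in\C$ and $0<|\mu_\pm|\le C\sqrt\nu$ such that
\begin{gather}
\Im(a_+-a_-)=1+O(r_0),\label{eq:c1}\\
E[m;G_{r_0}]\le C\nu^{3/5},\qquad\int_{B_{r_0}^\pm}q\,dx=\pm4\pi+O(\nu^{3/5}),\label{eq:c2}\\
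\|\nabla(m-\phi_+-\phi_-)\|_{L^2(G_{r_0})}=O_*(\sqrt\nu),\label{eq:c3}\\
\|m-\phi_\pm\|_{L^2(B_{2r_0}^\pm)}=O_*(r_0\sqrt\nu).\label{eq:c4}
\end{gather}
If both $|\mu_\pm|\ge\nu$, then \eqref{eq:c3} holds with $\R^2$ in place of $G_{r_0}$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:BMS} to $m^+$. We obtain $\phi=\mathcal R\phi_0$, with $\phi_0=\Sigma(\ell/(z-a_+))$, such that $h=m^+-\phi$ satisfies $\|\nabla h\|_{L^2}\le C\sqrt\nu$. Let $h_\rho$ be the mean of $h$ over $B_\rho^+$. We will use Poincar\'e's inequality and the standard estimate
\begin{equation}\label{eq:means}
|h_\rho-h_1|\le C\sqrt{\log(1/\rho)}\,\|\nabla h\|_{L^2(B_1^+)},\qquad0<\rho\le1/2.
\end{equation}

\noindent(i) \emph{Radius and orientation.} Since $|m^+|=1$, we have $2\phi\cdot h+|h|^2=0$. By Poincar\'e's inequality, the mean square of $2\phi\cdot h_\ell+|h_\ell|^2$ over $B_\ell^+$ is at most $C\nu$. After rescaling, $\phi_0|_{B_\ell^+}$ is a fixed map whose components, together with the constant $1$, are linearly independent. Hence $|h_\ell|\le C\sqrt\nu$, and $\|h\|_{L^2(B_\ell^+)}\le C\ell\sqrt\nu$.

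On the other hand, $\|\phi-e_3\|_{L^2(B_\ell^+)}\ge\ell/C$ for every rotation $\mathcal R$. Since $N[m^+]\le C\nu$, it follows that $\ell\le C\sqrt\nu$.

The means of $m^+$ and $\phi$ over $B_1^+$ are $e_3+O(\sqrt\nu)$ and $\mathcal Re_3+O(\ell)$. By \eqref{eq:means}, $|\mathcal Re_3-e_3|\le C\sqrt{\nu\log(1/\ell)}$. Thus there is a rotation $\mathcal R'$ about $e_3$ with
\[
|\mathcal R-\mathcal R'|\le C\sqrt{\nu\log(1/\ell)}.
\]
The map $\phi_+=\mathcal R'\phi_0$ has the form \eqref{eq:BP} with $|\mu_+|=\ell$.

\noindent(ii) \emph{Remainder.} Write $m^+-\phi_+=\tilde h+\psi$, where
\[
\tilde h=(m^+-e_3)-\mathcal R(\phi_0-e_3),\qquad\psi=(\mathcal R-\mathcal R')(\phi_0-e_3).
\]
We have $\nabla\tilde h=\nabla h$ and $\|\tilde h\|_{L^2(B_1^+)}=O_*(\sqrt\nu)$. Applying \eqref{eq:means} and Poincar\'e's inequality to $\tilde h$ gives $\|\tilde h\|_{L^2(B_{2r_0}^+)}=O_*(r_0\sqrt\nu)$. Since $\ell\log(1/\ell)=O_*(\sqrt\nu)$,
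\[
\|\psi\|_{L^2(B_1^+)}=O_*(\nu),\qquad\|\nabla\psi\|_{L^2(\R^2\setminus B_{r_0}^+)}=O_*(\nu/r_0),\qquad\|\nabla\psi\|_{L^2(\R^2)}\le C\sqrt{\nu\log(1/\ell)}.
\]
The same argument applies to $m^-$. As $m=m^++m^--m^0$, we obtain \eqref{eq:c3} and the last assertion. We also obtain \eqref{eq:c4} with $m^\pm$ in place of $m$.

\noindent(iii) \emph{Positions.} The rigidity estimate gives $E[m^\pm;\R^2\setminus B_{r_0}^\pm]\le C(\nu/r_0^2+\nu)\le C\nu^{3/5}$. Since $q[m]=q[m^+]+q[m^-]-q[m^0]$, the condition \eqref{eq:step} holds. Lemma \ref{l:two} gives \eqref{eq:c1}.

Moreover, \eqref{eq:step} and the bound $A_m\ge2\pi$ imply
\[
[s_0-\tfrac18,s_0+\tfrac18]\subset[\Im a_--r_0,\Im a_++r_0].
\]
Thus $m=m^\pm$ on $B_{1/10}^\pm$, and \eqref{eq:c2} and \eqref{eq:c4} follow.
\end{proof}

\section{Sharp lower bound and selection of the cores}\label{s:5}

In this section, $m\in\cA_p$ satisfies $E[m]\le8\pi$, and $a_\pm,\mu_\pm$ are given by Proposition \ref{p:cores}. For the field $S$ in \eqref{eq:S}, set
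\[
\mathcal D_\kappa=\frac12\int_{G_{1/10}}\big(|\nabla(Z-S)|^2+|\nabla m_3|^2\big)dx.
\]

\subsection{Reduction to the dipole energy}
\begin{proposition}\label{p:lower}
Uniformly for $0<\kappa\le1$,
\begin{equation}\label{eq:lower}
E[m]+\kappa^2N[m]\ge8\pi+\Phi_\kappa+\mathcal D_\kappa-O_*(\nu^{6/5}).
\end{equation}
\end{proposition}

\begin{proof}
Set $g=Z-S$. For $|\zeta|\ge r_0$, the horizontal part of $\phi_+$ differs from $2\mu_+/\zeta$ by $O(\nu^{3/2}|\zeta|^{-3})$, and the gradient of this difference is $O(\nu^{3/2}|\zeta|^{-4})$. The same holds for $\phi_-$ and $2\mu_-/\bar\zeta$. By \eqref{eq:Fbound}, \eqref{eq:c3}, and \eqref{eq:c4},
\begin{equation}\label{eq:g}
\int_{G_{r_0}}|\nabla g|^2dx+\frac1{r_0^2}\sum_\pm\int_{B_{2r_0}^\pm\setminus B_{r_0}^\pm}|g|^2dx=O_*(\nu).
\end{equation}
By Fubini's theorem, there is $r\in[r_0,2r_0]$ such that $m$ has an $H^1$ trace on both circles $\partial B_r^\pm$, with
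\begin{equation}\label{eq:circle}
\oint\big(|g|^2+|\partial_\vartheta g|^2\big)d\vartheta=O_*(\nu),\qquad\oint|m-e_3|^2d\vartheta\le C\nu^{3/5}.
\end{equation}
On these circles, $|S|+|\partial_\vartheta S|\le C\nu^{3/10}$. Hence $\sup|Z|+\oint|\partial_\vartheta Z|\,d\vartheta=O_*(\nu^{3/10})$. By continuity and the second bound in \eqref{eq:circle}, we have $m_3>0$ there, so $(1+m_3)^{-1}=\frac12+O(|Z|^2)$.

The estimate \eqref{eq:c2} identifies the integer in \eqref{eq:Stokes}. We obtain
\[
E[m;B_r^\pm]\ge\pm\int_{B_r^\pm}q\,dx=4\pi\pm\frac12\oint_{\partial B_r^\pm}\Im(\bar Z\,\partial_\vartheta Z)\,d\vartheta+O_*(\nu^{6/5}).
\]
On $G_r$ we use $|\nabla m|^2=|\nabla Z|^2+|\nabla m_3|^2$ and $1-m_3\ge|Z|^2/2$. Together with \eqref{eq:Ncore2}, this yields
\[
E[m]+\kappa^2N[m]\ge8\pi+\cQ(Z)+4\pi\kappa^2\sum_\pm|\mu_\pm|^2\log\frac r{|\mu_\pm|}+\frac12\int_{G_r}|\nabla m_3|^2dx-O_*(\nu^{6/5}).
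\]
Finally, $\cQ(Z)=\cQ(S)+2\cQ(S,g)+\cQ(g)$. Lemma \ref{l:Q}, \eqref{eq:g}, and \eqref{eq:circle} give \eqref{eq:lower}.
\end{proof}

\subsection{Optimization and rigidity}
We measure the deviation from the selected configuration by
\[
\xi=\frac{|\mu_+|^2+|\mu_-|^2}{2\lambda^2},\qquad\sigma=\frac{|\mu_++e^{2i\beta}\mu_-|^2}{2\xi\lambda^2},\qquad\eta=\max\big\{\min\{\sigma,1\},\,1-D^{-2}\big\}.
\]

\begin{proposition}\label{p:opt}
With the choice $\kappa=k\sqrt\xi$, we have $\kappa\le1$ and
\begin{equation}\label{eq:opt}
E[m]\ge8\pi-\delta+4\pi\lambda^2(\xi-1)^2+8\pi\lambda^2\xi\eta+\mathcal D_\kappa-O_*(\nu^{6/5}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Ncore2} and $\log(r_0/|\mu_\pm|)\ge\frac3{10}L-C$, we have $|\mu_\pm|^2\le C\nu/L$. Hence $\xi\le C$ and $\kappa\le Ck$, which is small.

\noindent(i) \emph{Asymmetry.} Set $t=\xi\lambda^2$ and write $|\mu_\pm|^2=t(1\pm\epsilon)$. Using $\log(1\pm\epsilon)\le\pm\epsilon$, we get
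\[
\sum_\pm|\mu_\pm|^2\log\frac1{|\mu_\pm|}\ge2t\log\frac1{\sqrt t}-t\epsilon^2.
\]
Since $2t\sigma\ge(|\mu_+|-|\mu_-|)^2\ge t\epsilon^2$ and $\epsilon^2\le1$, we have $\epsilon^2\le2\eta$.

Next, $\Re(\bar\mu_+\mu_-e^{2i\beta})=-t(1-\sigma)$. The function $s^2K_2(s)$ is decreasing, $|sK_2'(s)/K_2(s)|\le C$ for $s\le1$, and $D\ge1-Cr_0$ by \eqref{eq:c1}. Therefore
\[
K_2(\kappa D)\le K_2(\kappa)\big(\min\{1,D^{-2}\}+Cr_0\big),\qquad K_2(\kappa D)(1-\sigma)\le K_2(\kappa)(1-\eta+Cr_0).
\]
For small $\kappa$ we have $\kappa^2(K_2(\kappa)-1)\ge1$ and $\kappa^2K_2(\kappa)\le2$. Substitution into \eqref{eq:Phi} gives
\begin{equation}\label{eq:Phi2}
\Phi_\kappa\ge8\pi\kappa^2t\Big(\log\frac{2e^{-\gamma}}{\kappa\sqrt t}-K_2(\kappa)\Big)+8\pi t\eta-C\nu^{6/5}.
\end{equation}

\noindent(ii) \emph{Radius.} By \eqref{eq:param}, the logarithm in \eqref{eq:Phi2} equals $K_2(k)+\frac12-\log\xi$. Hence
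\[
\kappa^2\nu-\Phi_\kappa\le8\pi k^2\lambda^2\Psi(\xi)-8\pi t\eta+C\nu^{6/5},
\]
where
\[
\Psi(\xi)=\xi\Big(K_2(k)+\frac k2K_1(k)\Big)-\xi^2\Big(K_2(k)+\frac12-\log\xi\Big)+\xi^2K_2(k\sqrt\xi).
\]
With $s=k\sqrt\xi$, we have $\frac d{d\xi}(\xi K_2(s))=-\frac12sK_1(s)$ and $\frac d{d\xi}(sK_1(s))=-\frac12k^2K_0(s)$. It follows that $8\pi k^2\lambda^2\Psi(1)=\delta$, $\Psi'(1)=0$, and
\[
\Psi''(\xi)=-2K_2(k)+2+2\log\xi-sK_1(s)+\tfrac14s^2K_0(s)\le-K_2(k)\qquad\text{for }0<\xi\le C.
\]
Since $k^2K_2(k)\ge1$, we conclude that $8\pi k^2\lambda^2\Psi(\xi)\le\delta-4\pi\lambda^2(\xi-1)^2$. Combining this with \eqref{eq:lower} and $N[m]\le\nu$ proves \eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Propositions \ref{p:upper} and \ref{p:opt} give $\cE(p)=8\pi-\delta+O_*(\nu^{6/5})$. The error is $o(\nu^{7/6})$, which proves \eqref{eq:main1}. The formula \eqref{eq:main2} follows from \eqref{eq:Lambda}.
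\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}(i)]
The assumption \eqref{eq:near} implies $E[m_0]<8\pi$. By \eqref{eq:opt}, we have $(\xi-1)^2+\xi\eta=O_*(\nu^{1/6})$ and $\mathcal D_\kappa\le2\nu^{7/6}$. Thus $\sigma=O_*(\nu^{1/6})$ and $D^2\le1+O_*(\nu^{1/6})$. By \eqref{eq:c1}, it follows that $a_+-a_-=i+O_*(\nu^{1/12})$, and hence $e^{2i\beta}=-1+O_*(\nu^{1/12})$. We obtain
\begin{equation}\label{eq:close}
|a_+-a_--i|+\frac{|\mu_+-\mu_-|}\lambda+\Big|\frac{|\mu_+|}\lambda-1\Big|+\Big|\frac\kappa k-1\Big|=O_*(\nu^{1/12}),\qquad\mathcal D_\kappa\le2\nu^{7/6}.
\end{equation}
This proves \eqref{eq:lock}. In particular $|\mu_\pm|\ge\nu$, so the last assertion of Proposition \ref{p:cores} gives the gradient estimate.
\end{proof}

\section{Motion of the pair}\label{s:6}

\subsection{The force between the dipoles}
\begin{lemma}\label{l:force}
Let $\chi\in C_c^\infty(\R^2)$ be real, affine near $a_+$, and zero near $a_-$. Then
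\begin{equation}\label{eq:force}
8\Im\int\partial S\,\partial\bar S\;\bar\partial^2\chi\,dx=8\pi\kappa^3\Im\Big[\bar\partial\chi(a_+)\Big(\mu_+\bar\mu_-K_3(\kappa D)e^{-3i\beta}+\bar\mu_+\mu_-K_1(\kappa D)e^{i\beta}\Big)\Big].
\end{equation}
If $\kappa=k$, $a_+-a_-=i$, $\mu_+=\mu_-$, and $|\mu_+|=\lambda$, this equals $4\pi W\partial_1\chi(a_+)$.
\end{lemma}

\begin{proof}
Set $H=\partial S\,\partial\bar S$. Away from the poles, $\bar\partial H=\frac{\kappa^2}4\partial|S|^2$. We integrate by parts twice on $\{|\zeta|>\rho\}$, where $\zeta=z-a_+$ and $\rho$ is small. The remaining bulk term is a real multiple of $\int|S|^2\Delta\chi$ and has no imaginary part. Thus the left-hand side of \eqref{eq:force} equals
\[
-4\Im\Big[\bar\partial\chi(a_+)\oint_{|\zeta|=\rho}\Big(\zeta H-\frac{\kappa^2}4\bar\zeta|S|^2\Big)d\vartheta\Big].
\]
We expand the integrand in $\mu_\pm$ and let $\rho\to0$. The terms containing $|\mu_+|^2$ have angular dependence $e^{-i\vartheta}$ and mean zero. Those containing $|\mu_-|^2$ tend to zero. For the mixed terms, we use $F=\zeta^{-1}+o(1)$, $\partial F=-\zeta^{-2}+O(1)$, and $\partial\bar F=O(|\log\rho|)$. This gives
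\[
\oint\zeta H\,d\vartheta\to-8\pi\mu_+\bar\mu_-\,\partial^2F(a_+-a_-),\qquad\oint\bar\zeta|S|^2d\vartheta\to8\pi\bar\mu_+\mu_-\overline{F(a_+-a_-)}.
\]
Now \eqref{eq:force} follows from \eqref{eq:dF}. The last assertion follows from
\[
k^3\lambda^2\big(K_1(k)+K_3(k)\big)=2k^2\lambda^2\big(2K_2(k)+kK_1(k)\big)=W.\qedhere
\]
\end{proof}

\subsection{Propagation}
\begin{proof}[Proof of Theorem \ref{t:2}(ii)]
By Lemma \ref{l:cons}, every $m(t)$ belongs to $\cA_p$ and satisfies \eqref{eq:near}. At each time we choose parameters by Proposition \ref{p:cores}. They satisfy \eqref{eq:close}, so it suffices to prove \eqref{eq:motion} for $a_+$.

The positive part of $q$ has integral at most $4\pi$. By \eqref{eq:c2}, all but $o(1)$ of it lies in $B_{r_0}(a_+(t))$. Since $q$ is continuous in time with values in $L^1$,
\begin{equation}\label{eq:jump}
\limsup_{t'\to t}|a_+(t')-a_+(t)|\le2r_0.
\end{equation}

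Fix $\chi_0\in C_c^\infty(B_{1/2})$ with $\chi_0=1$ on $B_{1/4}$. For $t_0\in I$ and $y=a_+(t_0)$, set
\[
X(t)=\frac1{4\pi}\int(z-y)\chi_0(z-y)\,q(t)\,dx.
\]
Suppose that $|a_+(t)-y|\le1/10$. Then \eqref{eq:c2} gives $X(t)=a_+(t)-y+O(r_0)$. The real and imaginary parts $\chi$ of $(z-y)\chi_0(z-y)$ satisfy the assumptions of Lemma \ref{l:force}, and $\nabla^2\chi$ is supported in $G_{1/10}$.

We have $\|\nabla S\|_{L^2(G_{1/10})}\le C\sqrt\nu$ and $\mathcal D_\kappa\le2\nu^{7/6}$. Hence replacing $(Z,m_3)$ by $(S,1)$ on the right-hand side of \eqref{eq:virial} causes an error $O(\nu^{13/12})$. By \eqref{eq:close}, replacing the parameters in \eqref{eq:force} by their selected values causes an error $O_*(\nu^{13/12})$. Therefore
\[
|X'(t)-W|=O_*(\nu^{13/12})\le W\nu^{1/13}.
\]

As long as $|a_+(t)-y|\le1/10$ and $|t-t_0|\le1/(40W)$, integration gives
\[
|a_+(t)-a_+(t_0)-W(t-t_0)|\le C\nu^{1/13},
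\]
and in particular $|a_+(t)-y|\le1/20$. By \eqref{eq:jump}, this estimate extends to all $t\in I$ with $|t-t_0|\le1/(40W)$. Summing over at most $1+40W|t|$ such intervals proves \eqref{eq:motion}.
\end{proof}

\section{Ground states and the speed formula}\label{s:7}

Set $E_j=\frac12\int|\partial_jm|^2dx$ and $J=P^2/N$. We use dilations in one direction, as is customary for traveling waves; see \cite{Ma}. For $m_\tau(x)=m(x_1,x_2/\tau)$,
\begin{equation}\label{eq:aniso}
J[m_\tau]=\tau J[m],\qquad E[m_\tau]=\tau E_1[m]+\tau^{-1}E_2[m].
\end{equation}

\subsection{Attainment}
\begin{lemma}\label{l:exist}
For large $p$, there exists $u\in\cA_p$ with $E[u]=\cE(p)$.
\end{lemma}

\begin{proof}
Let $m_n\in\cA_p$ be a minimizing sequence. By Theorem \ref{t:1}, it eventually satisfies \eqref{eq:near}. After translating and passing to a subsequence, we may assume that the parameters in Theorem \ref{t:2}(i) converge, and that $h_n=m_n-u\to0$ weakly in $H^1$ and almost everywhere, for some $u\in\cX$. We may also assume that the following limits exist:
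\[
e_\infty=\lim\tfrac12\|\nabla h_n\|_{L^2}^2=\cE(p)-E[u],\qquad n_\infty=\lim\tfrac12\|h_n\|_{L^2}^2\le\nu-N[u].
\]
Theorem \ref{t:2}(i) gives $\limsup\|\nabla h_n\|_{L^2}\le2\nu^{1/3}$. Moreover, $\int|h_n||\nabla u|^2\to0$ by dominated convergence. Hence $\|q[m_n]-q[u]\|_{L^1}\le2\pi$ for large $n$, and $u\in\cX_0$.

Since $|h_n|\rightharpoonup0$ in $L^2$, the estimate \eqref{eq:Pdiff} gives $4\pi\le P[u]+C\sqrt{e_\infty n_\infty}$. In particular, $P[u]>0$. The Cauchy--Schwarz inequality then yields
\[
p^2\le J[u]+C^2e_\infty.
\]
Suppose that $J[u]<p^2$. Then $e_\infty>0$, and $\tau=p^2/J[u]$ satisfies $1<\tau\le1+2C^2e_\infty/p^2$ for large $p$. The map $u_\tau$ is admissible in \eqref{eq:var}, while
\[
E[u_\tau]\le\tau E[u]\le E[u]+16\pi C^2e_\infty/p^2<\cE(p).
\]
This is impossible. Thus $J[u]\ge p^2$, and a dilation of $u$ is a minimizer in $\cA_p$.
\end{proof}

\subsection{Euler--Lagrange equation and Poho\v zaev identity}
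\begin{lemma}\label{l:EL}
Every minimizer $u\in\cA_p$ satisfies $u-e_3\in H^j$ for all $j$ and
\begin{equation}\label{eq:EL}
\Delta u+|\nabla u|^2u=c\,u\times\partial_1u-\Omega(e_3-u_3u),\qquad\frac{cP[u]}2=\Omega N[u]=E_1[u]-E_2[u].
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\R^2;\R^3)$, set $u^t=\Pi(u+t\varphi)$ and $\tau(t)=J[u]/J[u^t]$. By \eqref{eq:aniso}, the function $\tau E_1[u^t]+\tau^{-1}E_2[u^t]$ has a minimum at $t=0$. Therefore
\[
dE=(E_1-E_2)\Big(\frac{2\,dP}P-\frac{dN}N\Big).
\]
Here $dN(\varphi)=-\int(e_3-u_3u)\cdot\varphi$, and $dP(\varphi)=-\int(u\times\partial_1u)\cdot\varphi$ by \eqref{eq:dP}. This is \eqref{eq:EL} in the sense of distributions.

The function $v=u-e_3$ solves $-\Delta v=\Theta\cdot\nabla v+f$, where $\Theta^{ij}=u^i\nabla u^j-u^j\nabla u^i$ is antisymmetric and $|f|\le C_u(|v|+|\nabla v|)$. We apply the theorem of Sharp and Topping \cite[Theorem 1.1]{ST}. It states that an $H^1$ solution of such a system on a unit disk $B_1$, with $\Theta\in L^2$ and $f\in L^{4/3}$, belongs to $W^{2,4/3}_{\rm loc}$. If $\|\Theta\|_{L^2(B_1)}$ is sufficiently small, it also gives
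\[
\|v\|_{W^{2,4/3}(B_{1/2})}\le C\big(\|f\|_{L^{4/3}(B_1)}+\|v\|_{L^1(B_1)}\big).
\]
The smallness holds on all distant unit disks. Summing over a covering, we get $\nabla v\in L^4(\R^2)$. The equation now gives $v\in H^2$, and then $v\in W^{2,4}$ and $\nabla v\in L^\infty$. By the standard product estimates, $v\in H^j$ implies $\Delta v\in H^{j-1}$ for $j\ge2$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Minimizers exist by Lemma \ref{l:exist}. Taking the cross product of $u$ with \eqref{eq:EL} gives $u\times\Delta u=\Omega\,e_3\times u-c\,\partial_1u$. Thus the map in \eqref{eq:wave} is a global smooth solution, and Theorem \ref{t:2}(ii) applies to it.

Its topological density is $q[u](x_1-ct,x_2)$. As in \eqref{eq:jump}, this implies $|a_+(t)-a_+(0)-ct|\le2r_0$. Letting $t\to\infty$ in \eqref{eq:motion}, we obtain $c=W(1+O(\nu^{1/13}))$.

In particular, $E_1[u]>E_2[u]$. If $N[u]<\nu$, then by \eqref{eq:aniso} the map $u_\tau$ would be admissible and have smaller energy for $\tau<1$ close to $1$. Hence $N[u]=\nu$, and \eqref{eq:EL} gives $\Omega=2\pi c/\nu=k^2(1+O(\nu^{1/13}))$.

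Finally, \eqref{eq:param} and \eqref{eq:Bessel} give $W\sim8\lambda^2$ and
\[
\frac2{k^2}=\log\frac{2e^{-\gamma}}{k\lambda}+o(1)=\log\frac1\lambda+\frac12\log\log\frac1{\lambda^2}-\gamma+o(1).
\]
By \eqref{eq:lock}, $D=1+O(\nu^{1/13})$ and $\ell=\lambda(1+O(\nu^{1/13}))$. These relations yield \eqref{eq:KH}.
\end{proof}

\end{document}
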